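\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\FG}{\mathcal{F}_{\mathrm{G}}}
\newcommand{\FK}{\mathcal{F}_{\mathrm{K}}}
\newcommand{\RK}{R_{\mathrm{K}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\gm}[1]{\mathbin{\#_{#1}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{GHZ distillation and key agreement for hypergraphical quantum networks with limited entanglement and limited discussion}
\author{Claude}
\date{Autonomous unpublished manuscript}

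\begin{document}
\maketitle

\begin{abstract}
We study users who share an independent entangled state on each edge of a hypergraph and want a common GHZ state or secret key. For edges carrying GHZ states, the largest yield under unlimited public discussion was found recently. We solve the problem when the entanglement and the discussion are both limited. The fidelity of every interactive protocol with quantum memory is at most $2^{-\varphi}$, where $\varphi$ is a polynomial-time computable linear program in the size of the target, the sizes of the edges and the number of bits each user may broadcast. A non-interactive linear protocol attains the bound on uniform GHZ edges, and the exact fidelity exponent follows for arbitrary Schmidt coefficients, hence for every network of pure bipartite states. In particular, we obtain the whole trade-off between yield and discussion, and it equals that of the classical source obtained by measuring the edges. At zero discussion, the result shows that the information-set construction of Oleynik, Tariq and Chatzinotas is optimal among all sources and local channels whenever it beats a product state, a question they left open. The converse carries Chan's greedy argument for classical hypergraphical sources over to operators, using nested geometric means. An example shows that the underlying inequality fails for crossing families of sets, which is an obstacle to treating helpers.
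\end{abstract}

\section{Introduction}
\label{sec:intro}

Secret key agreement by public discussion goes back to \cite{AC93,Maurer93}. Csisz\'ar and Narayan \cite{CN04} treated any number of users and showed that, if discussion is free, it is optimal to let every user learn the whole source. A much studied special case is the hypergraphical source, in which each edge of a hypergraph carries an independent random variable seen by the incident users \cite{NN10,CZ10}. For such sources, Chan \cite{Chan19} found the largest key rate at every total discussion rate. It is the value of a linear program and is attained by \emph{decremental} key agreement: the users discard part of each edge variable and communicate until they all know the rest.

In a quantum network, each edge carries an entangled state, and the users may ask for a Greenberger--Horne--Zeilinger (GHZ) state in place of a key. They can measure jointly across edges, keep quantum memory, and choose later measurements in light of the discussion. How large a GHZ state can they make from given entanglement and a given number of broadcast bits? If these resources do not suffice, how close can they come?

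Answers are available at the two ends of the range. With unlimited discussion, the classical key rate is achievable as a GHZ rate \cite{VC19,SW22}. Whether one can do better was open even for a triangle of Bell pairs \cite{VC17}. For pure bipartite edges, a matching converse was given in \cite{NKBT26} for users who measure before they talk. Very recently, Sun \cite{Sun26} proved the converse for all protocols and all networks of GHZ states, and converses for bipartite edges were also obtained from entanglement monotones in \cite{SE26,IRT26}. With no discussion, the quantity of interest is the best fidelity with a GHZ state \cite{NWRP20}. For bipartite sources and at least four users, nothing beats a product state \cite{Neumann25}. Oleynik, Tariq and Chatzinotas \cite{OTC26} did better with multipartite sources. They proved their construction optimal for one family of hypergraphs, among local unitaries acting on GHZ sources, and left open the cases of general channels, general sources and other hypergraphs.

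We know of no earlier result that accounts for the size of the sources and the length of the discussion together. The converse in \cite{Sun26} does not involve the length of the transcript. The inequalities used at zero discussion \cite{Finner92,Renou19} do not involve the size of the sources. Examples~\ref{ex:triangle} and~\ref{ex:four} below have ranges of parameters in which both limits bind.

This work determines the optimal performance under both limits, with every user required to share the output. We bound the fidelity of every protocol by the exponential of a linear program, and show that the bound is attained on uniform GHZ edges at suitable block lengths. For arbitrary Schmidt coefficients we obtain the exact exponent of the best fidelity. The rates at which this exponent vanishes give the trade-off between yield and discussion, which turns out to be the linear program of \cite{Chan19} for both keys and GHZ states. The capacity theorem of \cite{Sun26} and an answer to the question of \cite{OTC26} are the two extreme cases.

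The plan of the converse comes from \cite{Chan19} and from the lamination bounds of \cite{CMKZ19}. There, the entropy of the edge variables given the protocol is a submodular function. Linear programming duality and Edmonds' greedy algorithm replace it by one number per edge, which records how much of that edge was used. In a quantum network the edge variables and the transcript have no joint distribution, so this function does not exist. We recover the numbers from an operator inequality, which we prove by removing the edges in a greedy order. The tools for removing one edge are Ando's inequality for geometric means \cite{Ando79,KA80} and an exchange step modelled on pipage rounding \cite{AS04}. The achieving scheme combines linear communication for omniscience \cite{NN10,Chan11}, run coherently as in \cite{VC19}, with the information sets of \cite{OTC26}.

Section~\ref{sec:problem} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:reduction} specializes them to unlimited and to zero discussion, and works out two intermediate examples. Section~\ref{sec:challenges} describes what the method does not reach. The longer proofs are in the appendix.

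\section{Problem formulation}
\label{sec:problem}

Let $(V,E,\xi)$ be a finite hypergraph with $m:=|V|\geq 2$ users, where edge $e$ is incident on the set $\xi(e)$ of at least two users. For $B,C\subseteq V$, put
\[
E(B):=\{e\in E\mid \xi(e)\subseteq B\},\qquad
\delta(C):=\{e\in E\mid \xi(e)\cap C\neq\emptyset\}.
\]
For a vector $x$ and a set $S$ of indices, $x(S)$ is the sum of the entries indexed by $S$. Logarithms are binary, $[a]^+:=\max\{a,0\}$, $\infty\cdot 0:=0$ and $0^0:=1$.

Edge $e$ carries a \emph{source}, which is a state $\rho_e$ with one subsystem for each user in $\xi(e)$. The network is in the state $\rho:=\bigotimes_e\rho_e$, and we write $\ev{X}:=\tr\rho X$. Hilbert spaces are separable and operators are bounded. An operator on some of the subsystems is extended by the identity on the others.

We say that $\rho_e$ has \emph{size at most} $w_e$ if, for every nonempty proper subset of $\xi(e)$, all nonzero eigenvalues of the marginal on that subset are at least $2^{-w_e}$. The value $w_e=\infty$ places no restriction on the source. A \emph{Schmidt source} is a pure state
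\begin{equation}
\sum_z\sqrt{p_e(z)}\,\bigotimes_{i\in\xi(e)}\ket{z}_i ,
\label{eq:schmidt}
\end{equation}
where $p_e$ is a distribution with finite support. Every finite-dimensional pure bipartite state has this form. The source is \emph{flat of dimension} $d_e$ if $p_e$ is uniform on $d_e$ points, and it then has size $\log d_e$.

A \emph{protocol} has finitely many rounds $j=1,\dots,J$, each with a speaker $i_j$ and a finite alphabet $\Omega_j$. In round $j$ the speaker applies a quantum instrument to its systems and broadcasts the outcome $f_j\in\Omega_j$. The instrument may depend on $f^{j-1}:=(f_1,\dots,f_{j-1})$, and the users keep their quantum systems between rounds. The protocol has \emph{budget} $b=(b_i)_{i\in V}$, with $0\leq b_i<\infty$, if
\[
\sum_{j:\,i_j=i}\log|\Omega_j|\leq b_i\qquad\forall i\in V.
\]
At the end, each user applies a channel that depends on the transcript $f:=f^J$ and outputs a system of dimension $D$. We call $L:=\log D$ the \emph{length} of the output. The protocol is \emph{non-interactive} if no message depends on earlier ones.

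Let $\tau_f$ be the unnormalized joint output on transcript $f$, and let $\ket{\GHZ_D}:=D^{-1/2}\sum_{k=1}^D\ket{k}^{\otimes m}$. The \emph{GHZ fidelity} is
\[
\FG:=\sum_f\bra{\GHZ_D}\tau_f\ket{\GHZ_D}.
\]
For key agreement, the users measure their outputs in the computational basis. Let $P(f,k)$ be the probability that the transcript is $f$ and all users obtain $k$. The \emph{key fidelity} is
\[
\FK:=\frac1D\sum_f\Big(\sum_k\sqrt{P(f,k)}\Big)^2 .
\]
Call a joint distribution of transcript and keys ideal if the keys are equal, uniform and independent of the transcript. By the Cauchy--Schwarz inequality, $\FK$ is the largest squared Bhattacharyya coefficient between the actual distribution and an ideal one. So $\FK\to1$ is the usual requirement of recoverability and secrecy in total variation. Since $\tau_f$ is positive, its off-diagonal entries are bounded by the geometric means of its diagonal entries, and so
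\begin{equation}
\FG\leq\FK .
\label{eq:GK}
\end{equation}
We will bound $\FK$ from above and $\FG$ from below. Public shared randomness may be given for free: both fidelities are then averaged over its value, and the upper bounds are unaffected.

The rates $(\RK,R_V)$ are \emph{achievable} for GHZ distillation if there are protocols on $\rho^{\otimes n}$ with $\FG\to1$, $\liminf L/n\geq\RK$ and $\limsup b_i/n\leq R_i$ for all $i$. For key agreement, $\FK$ replaces $\FG$. The \emph{capacities} $C_{\mathrm G}(R)$ and $C_{\mathrm K}(R)$ are the suprema of $\RK$ over achievable rates with $R(V)\leq R$.

\section{Main results}
\label{sec:results}

Let $\eta=(\eta_C)$ be nonnegative weights on the nonempty subsets of $V$. The \emph{load} on $S\subseteq V$ is
\[
\ell(S):=\sum_{C:\,C\cap S\neq\emptyset}\eta_C ,
\]
and we abbreviate $\ell(i):=\ell(\{i\})$ and $\ell(e):=\ell(\xi(e))$. The weights are \emph{admissible} if $\ell(i)\leq1$ for all $i\in V$, and $\ell(e)\leq1$ whenever $w_e=\infty$. They are \emph{laminar} if any two sets of positive weight are disjoint or nested. Every converse below rests on one inequality, which holds for arbitrary sources.

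\begin{theorem}
\label{thm:ineq}
Let the sources have sizes at most $w=(w_e)$, and let $\eta$ be admissible and laminar. For operators $0\leq M_i\leq I$ on the systems of user $i$, and $M_C:=\bigotimes_{i\in C}M_i$,
\begin{equation}
\ev{M_V}\leq 2^{\sum_e w_e[\ell(e)-1]^+}\prod_C\ev{M_C}^{\eta_C}.
\label{eq:ineq}
\end{equation}
\end{theorem}

\begin{IEEEproof}
The proof is in Appendix~\ref{app:ineq}.
\end{IEEEproof}

If the weights are on single users and no edge has load above $1$, then \eqref{eq:ineq} is Finner's inequality \cite{Finner92}. That case was proved for bipartite quantum sources in \cite{Renou19} and is stated for general ones in \cite{Luo21}; our proof uses neither. If every single user has weight $1$ and the sources are flat, \eqref{eq:ineq} is the two-holder inequality of \cite{Sun26}. What we need is the general case, where the sets are nested and only some of the edges are overloaded.

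The link with \cite{Chan19} is seen in the dual form. Fix a laminar family and suppose $\ev{M_V}>0$. By linear programming duality, \eqref{eq:ineq} says that there are numbers $x_e\in[0,w_e]$ and $y_i\geq0$ with
\[
x(E)+y(V)\leq-\log\ev{M_V},\qquad
x(\delta(C))+y(C)\geq-\log\ev{M_C}
\]
for every $C$ in the family. As far as that family can tell, the outcome has consumed $x_e$ bits of edge $e$ and $y_i$ private bits of user $i$, as it would under a decremental scheme.

This leads to the linear program
\begin{equation}
\begin{aligned}
\varphi(L,b,w):=\min\big\{\,&x(E)-r(V)+L-2g\ \big|\ 0\leq x_e\leq w_e,\ r_i\leq b_i,\ g\leq L,\\
&x(\delta(C))-r(C)\geq g\quad\forall C\subseteq V,\ C\neq\emptyset\,\big\},
\end{aligned}
\label{eq:primal}
\end{equation}
whose variables $x_e$, $r_i$ and $g$ are real.

\begin{theorem}
\label{thm:fid}
Let the sources have sizes at most $w$. Every protocol with budget $b$ and output length $L$ satisfies
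\begin{equation}
\FG\leq\FK\leq2^{-\varphi(L,b,w)}.
\label{eq:fid}
\end{equation}
Moreover,
\begin{equation}
\varphi(L,b,w)=\max_\eta\Big\{(\ell(V)-1)L-\sum_i(1-\ell(i))b_i-\sum_ew_e[\ell(e)-1]^+\Big\},
\label{eq:dual}
\end{equation}
where $\eta$ ranges over admissible weights with $\ell(V)\leq2$. The maximum is attained by laminar weights. For rational data, $\varphi$ is computable in polynomial time.
\end{theorem}

\begin{IEEEproof}
The proof is in Appendix~\ref{app:fid}.
\end{IEEEproof}

A feasible point of \eqref{eq:primal} describes a scheme. The users keep $x_e$ bits of edge $e$. User $i$ broadcasts $r_i$ parity checks, or adds $-r_i$ private bits if $r_i<0$. This leaves a superposition of $2^{x(E)-r(V)}$ terms, and the constraints ensure that each user sees at least $g$ bits of it. The users then act as if the superposition were confined to a $g$-bit code that each of them can decode, which costs $x(E)-r(V)-g$ in the exponent. Padding the result to length $L$ costs a further $L-g$.

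The next theorem says that no protocol does better. For Schmidt sources, define
\begin{equation}
\theta(L,b):=\min_{\nu}\Big\{\sum_e\KL(\nu_e\|p_e)+\varphi\big(L,b,(H(\nu_e))_{e\in E}\big)\Big\},
\label{eq:theta}
\end{equation}
where $\nu_e$ ranges over distributions on the support of $p_e$, $\KL$ is relative entropy and $H$ is entropy.

\begin{theorem}
\label{thm:exp}
Consider a network of Schmidt sources.
\begin{enumerate}
\item Every protocol on $n$ copies satisfies $\FG\leq\FK\leq2^{-n\theta(L/n,\,b/n)}$.
\item For all $\RK\geq 0$ and $R_V\geq0$, there are non-interactive protocols on $n$ copies with $D=\lceil2^{n\RK}\rceil$, budget $nR_V$ and
\[
\FG\geq2^{-n\theta(\RK,R_V)-o(n)}.
\]
\item If the sources are flat and $w_e=\log d_e$, then $\theta(L,b)=\varphi(L,b,w)$. If, in addition, all of $d_e$, $2^{\RK}$ and $2^{R_i}$ are powers of one prime, then there is an $n_0$ such that both optimal fidelities equal $2^{-n\varphi(\RK,R_V,w)}$ for every multiple $n$ of $n_0$.
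\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The proof is in Appendix~\ref{app:exp}.
\end{IEEEproof}

The rates at which $\theta$ vanishes form the achievable region.

\begin{corollary}
\label{cor:region}
For Schmidt sources, $(\RK,R_V)$ is achievable, for either task, if and only if there are $x$ and $r$ with $x(E)-r(V)\geq\RK$, $r_i\leq R_i$ for all $i$, and
\begin{equation}
0\leq x_e\leq H(p_e)\quad\forall e\in E,\qquad r(B)\geq x(E(B))\quad\forall B\subsetneq V.
\label{eq:SW}
\end{equation}
Outside this region, both fidelities decay exponentially in $n$. In particular,
\begin{equation}
C_{\mathrm G}(R)=C_{\mathrm K}(R)=\max\{x(E)-r(V)\mid r(V)\leq R\text{ and \eqref{eq:SW} holds}\}.
\label{eq:CR}
\end{equation}
\end{corollary}

\begin{IEEEproof}
The proof is in Appendix~\ref{app:region}.
\end{IEEEproof}

The right side of \eqref{eq:CR} is the capacity found in \cite{Chan19} for the classical source obtained by measuring each edge in its Schmidt basis, with all users active. Thus quantum memory, joint measurements and interaction give no gain at any discussion rate. Nor does a GHZ state need more discussion than a key of the same rate.

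\section{Reduction to existing results}
\label{sec:reduction}

We begin with unlimited discussion. For a partition $\cP$ of $V$ into at least two parts, let $n_e(\cP)$ be the number of parts that meet $\xi(e)$, and put
\[
I_{\cP}(w):=\frac1{|\cP|-1}\sum_ew_e\big(n_e(\cP)-1\big).
\]

\begin{proposition}
\label{pro:unlimited}
For sources of finite sizes at most $w$, every protocol satisfies $\FK\leq2^{I_{\cP}(w)}/D$, whatever its budget.
\end{proposition}

\begin{IEEEproof}
In \eqref{eq:dual}, give weight $1/(|\cP|-1)$ to each part of $\cP$ and weight $(|\cP|-2)/(|\cP|-1)$ to $V$. Then $\ell(i)=1$, $\ell(V)=2$ and $\ell(e)-1=(n_e(\cP)-1)/(|\cP|-1)$.
\end{IEEEproof}

For large $R$, the right side of \eqref{eq:CR} is the unconstrained classical capacity, which is $\min_{\cP}I_{\cP}(w)$ with $w_e=H(p_e)$ \cite{CN04,CZ10}. This recovers the capacity theorem of \cite{Sun26} and, for graphs, the tree-packing rates of \cite{SE26,IRT26}.

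Next, suppose there is no discussion and every user lies on some edge. Let $\alpha$ be the fractional edge covering number, that is, the least $x(E)$ over all $x\geq0$ with $x(\delta(\{i\}))\geq1$ for every $i$.

\begin{proposition}
\label{pro:zero}
Without discussion, arbitrary sources, local channels and shared randomness give
\begin{equation}
\FG\leq D^{\,1-\min\{\alpha,2\}}.
\label{eq:zero}
\end{equation}
Equality is attainable for all $D$ if $\alpha\geq2$, and for infinitely many $D$ if $\alpha<2$.
\end{proposition}

\begin{IEEEproof}
By duality, there are weights on single users with total $\alpha$ and load at most $1$ on every edge. Scale them to total $\min\{\alpha,2\}$ and use them in \eqref{eq:dual} with $b=0$ and $w=\infty$. If $\alpha\geq2$, a product state attains $1/D$. Otherwise, let $x$ be a rational optimal cover and let $g$ be any positive integer with $gx$ integral. Lemma~\ref{lem:linear} in Appendix~\ref{app:exp}, applied to $(gx,0,g)$ with $D=q^g$, gives $\FG\geq D^{1-\alpha}$.
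\end{IEEEproof}

For a graph on at least four vertices, $\alpha\geq2$, and \eqref{eq:zero} is the bound $1/D$ of \cite{Neumann25}. Now suppose every edge has $s$ users and every user has $\Delta$ edges, so that $\alpha=m/s=|E|/\Delta$. For $D=d^\Delta$ and $m\leq2s$, the right side of \eqref{eq:zero} is $d^{\Delta-|E|}$. This is the fidelity of the construction in \cite[Proposition~1]{OTC26}. Whenever that construction applies and $m\leq 2s$, it is therefore optimal among all sources and all channels.

The following examples lie between the two extremes.

\begin{example}
\label{ex:triangle}
Take a triangle of flat sources of size $w$, with $b_i=R/3$. By symmetry, \eqref{eq:primal} has an optimal solution in which $x$ and $r$ are constant. For such a solution, the constraints for pairs follow from those for single users and for $V$. So it suffices to use a common weight on the single users and a weight on $V$ in \eqref{eq:dual}. The relevant corners for this pair of weights are $(0,1)$, $(\frac12,0)$, $(\frac23,0)$ and $(\frac12,\frac12)$, which give
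\[
\varphi=\max\Big\{0,\ \frac{L-R}2,\ L-\frac R3-w,\ L-\frac{3w}2\Big\}.
\]
The capacity is $\min\{R,3w/2\}$. At $(L,R,w)=(2,1,1)$, the exponent is $2/3$ and comes from the third term, which involves both resources.
\end{example}

\begin{example}
\label{ex:four}
Let four users share one qubit GHZ state on each triple and one Bell pair on each pair. Keep a fraction $x_3$ of each triple and $x_2$ of each pair. The binding constraints in \eqref{eq:SW} are those with $|B|=3$. They give discussion rate $\frac43x_3+4x_2$ and yield $\frac83x_3+2x_2$. Hence
\[
C_{\mathrm G}(R)=C_{\mathrm K}(R)=\min\Big\{2R,\ 2+\frac R2,\ \frac{14}3\Big\}.
\]
The first term is the limit for unlimited entanglement and the last is the limit for unlimited discussion. For $\frac43<R<\frac{16}3$, the capacity is strictly below both.
\end{example}

\section{Challenges}
\label{sec:challenges}

The classical result of \cite{Chan19} allows helpers, who take part in the discussion but need not share the key. We have not treated them. With helpers, the dual program may only use sets that contain an active user. The intersection of two such sets may contain none, so our argument for a laminar optimum breaks down. Laminarity cannot simply be dropped from Theorem~\ref{thm:ineq}.

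\begin{proposition}
\label{pro:cross}
Inequality \eqref{eq:ineq} can fail for admissible weights that are not laminar.
\end{proposition}

\begin{IEEEproof}
Take a triangle of flat sources of dimension $d\geq2$. Let $M_i$ project the two systems of user $i$ onto $d^{-1/2}\sum_z\ket{z}\ket{z}$. The six maximally entangled vectors form one closed loop, so $\ev{M_V}=(d\cdot d^{-3})^2=d^{-4}$. For each pair $C$, the two outer systems are maximally mixed, so $\ev{M_C}=d^{-4}$. Give each pair weight $\frac12$. Then $\ell(i)=1$ and $\ell(e)=\frac32$, and the right side of \eqref{eq:ineq} is $d^{3/2}d^{-6}<d^{-4}$.
\end{IEEEproof}

We do not know whether \eqref{eq:ineq} holds for crossing families when no edge has load above $1$. Two further limitations remain. First, the upper bound covers all sources, but we have shown it tight only for sources of the form \eqref{eq:schmidt}, which excludes $W$ states and mixed states. Second, it need not be tight in small dimensions. For a qubit GHZ state on the triangle, \eqref{eq:zero} gives $2^{-1/2}$, and smaller bounds are known \cite{NWRP20}.

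\appendices

\section{Proof of Theorem~\ref{thm:ineq}}
\label{app:ineq}

For positive invertible operators $X,Y$ and $t\in[0,1]$, the weighted geometric mean is
\[
X\gm{t}Y:=X^{1/2}\big(X^{-1/2}YX^{-1/2}\big)^tX^{1/2}.
\]
We use the following standard properties \cite{Ando79,KA80}.
\begin{itemize}
\item[(M1)] The mean is monotone in each argument, and $(aX)\gm{t}(cY)=a^{1-t}c^t(X\gm{t}Y)$ for scalars $a,c>0$. It equals $X^{1-t}Y^t$ if $X$ and $Y$ commute.
\item[(M2)] $(X\otimes X')\gm{t}(Y\otimes Y')=(X\gm{t}Y)\otimes(X'\gm{t}Y')$.
\item[(M3)] $(X\gm{s}Y)\gm{\lambda}(X\gm{t}Y)=X\gm{(1-\lambda)s+\lambda t}Y$.
\item[(M4)] $\Phi(X\gm{t}Y)\leq\Phi(X)\gm{t}\Phi(Y)$ for every unital completely positive map $\Phi$.
\end{itemize}
Property (M4) is Ando's inequality. It follows from the operator Jensen inequality $\Psi(Z^t)\leq\Psi(Z)^t$, applied to $Z=X^{-1/2}YX^{-1/2}$ and the unital map $\Psi(\cdot)=\Phi(X)^{-1/2}\Phi(X^{1/2}\cdot X^{1/2})\Phi(X)^{-1/2}$.

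Let $\cL$ be a laminar family of nonempty subsets of $V$. The \emph{children} of $C\in\cL$ are the maximal members strictly inside $C$. Give each $C\in\cL$ a parameter $t_C\in[0,1]$ and a positive invertible operator $A_C$ on the systems of $C$. Define the \emph{nested mean} $G=G(t,A)$ recursively by
\[
G_C:=\Big(\bigotimes_{C'\text{ child of }C}G_{C'}\Big)\gm{t_C}A_C,\qquad
G:=\bigotimes_{C\text{ maximal}}G_C ,
\]
where an empty product is the identity. Its weights are
\begin{equation}
\eta_C:=t_C\prod_{C'\in\cL:\,C'\supsetneq C}(1-t_{C'}),
\label{eq:weights}
\end{equation}
and $\ell$ denotes their load. Four facts follow from the definition and (M1).
\begin{itemize}
\item[(N1)] The weights of $C$ and its supersets sum to $1-\prod_{C'\supseteq C}(1-t_{C'})\leq1$. If $C$ is minimal, every member that meets $C$ contains it, so $\ell(S)\leq1$ for all $S\subseteq C$.
\item[(N2)] Deleting a member with $t_C=0$ changes neither $G$ nor the other weights.
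\item[(N3)] If the $A_C$ commute, then $G=\prod_CA_C^{\eta_C}$.
\item[(N4)] Let $C$ be minimal, so that $G_C=A_C^{t_C}$, and suppose $A_C\leq cI$. Lowering $t_C$ lowers $\eta_C$ by some $\gamma\geq0$ and leaves the other weights unchanged. The new nested mean $G'$ satisfies $G\leq c^\gamma G'$.
\end{itemize}

The first lemma passes a map through a nested mean.

\begin{lemma}
\label{lem:pass}
Let $\Phi$ be a normal unital completely positive map on the systems of $S\subseteq V$, extended by the identity map elsewhere. Suppose that $\Phi(A_C)$ acts only on the systems of $C$, for each $C\in\cL$. If $\ell(S)\leq1$, then
\[
\Phi\big(G(t,A)\big)\leq G(t,\Phi A),\qquad\text{where }\Phi A:=(\Phi(A_C))_{C\in\cL}.
\]
\end{lemma}

\begin{IEEEproof}
We use induction on $|\cL|$, the empty family being trivial. By (N2), we may assume that all $t_C>0$. If a maximal member $C$ is disjoint from $S$, then $G_C$ is a common tensor factor of the two sides. We remove $C$ and its subsets and apply the induction hypothesis. So assume that every maximal member meets $S$.

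Suppose there is one maximal member $C$. Then $G=G^\circ\gm{t_C}A_C$, where $G^\circ$ is the nested mean of $\cL\setminus\{C\}$. If $t_C=1$, the claim holds with equality. Otherwise the load on $S$ in the smaller family is $(\ell(S)-t_C)/(1-t_C)\leq1$. The claim follows from (M4), the induction hypothesis and monotonicity.

Suppose there are at least two maximal members, and pick two of them, with parameters $t_1$ and $t_2$. Hold all other parameters fixed. By \eqref{eq:weights}, $\ell(S)$ is an affine function of $(t_1,t_2)\in[0,1]^2$, and it is at least $t_1+t_2$. The current point has $t_1,t_2>0$ and $t_1+t_2\leq1$, so it is interior to the square.

Choose a line through this point on which $\ell(S)$ is constant, and let $t^-$ and $t^+$ be the parameter vectors at which the line leaves the square. At each of them, one of the two parameters is $0$ or $1$. If one is $1$, the other is $0$, because their sum is at most $\ell(S)\leq1$. Thus at both ends some member can be deleted by (N2), and the induction hypothesis applies.

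Write $t=(1-\lambda)t^-+\lambda t^+$. By (M2) and (M3),
\[
G(t,A)=G(t^-,A)\gm{\lambda}G(t^+,A),
\]
and the same identity holds with $\Phi A$ in place of $A$. By (M4) and monotonicity,
\[
\Phi(G(t,A))\leq\Phi(G(t^-,A))\gm{\lambda}\Phi(G(t^+,A))
\leq G(t^-,\Phi A)\gm{\lambda}G(t^+,\Phi A)=G(t,\Phi A).
\]
\end{IEEEproof}

The second lemma is the greedy step. We lower the weights, starting from the smallest sets, and remove each edge as soon as its load is at most $1$.

\begin{lemma}
\label{lem:greedy}
If the weights of a nested mean are admissible, then
\begin{equation}
\ev{G}\leq2^{\sum_ew_e[\ell(e)-1]^+}\prod_{C\in\cL}\ev{A_C}^{\eta_C}.
\label{eq:greedy}
\end{equation}
\end{lemma}

\begin{IEEEproof}
We use induction on $|E|+|\cL|$. If $\cL$ is empty, then $G=I$. If $E$ is empty, the $A_C$ are scalars and (N3) applies. Otherwise there are three cases.

\emph{Case 1: some $t_C=0$.} Delete $C$, using (N2).

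\emph{Case 2: some edge has $\ell(e)\leq1$.} Let $\Phi$ take the expectation over that source:
\[
\Phi(X):=I_e\otimes\tr_e[(\rho_e\otimes I)X].
\]
This map satisfies the hypotheses of Lemma~\ref{lem:pass} with $S=\xi(e)$. It preserves $\ev{\cdot}$ because the sources are independent. Hence $\ev{G(t,A)}\leq\ev{G(t,\Phi A)}$ and $\ev{\Phi(A_C)}=\ev{A_C}$. The operators $\Phi(A_C)$ act trivially on the systems of $e$, so the induction hypothesis for the network without $e$ gives \eqref{eq:greedy}.

\emph{Case 3: all $t_C>0$ and all $\ell(e)>1$.} By admissibility, all $w_e$ are finite. Pick a minimal $C\in\cL$. By (N1), no edge lies inside $C$. The marginal $\rho_C$ of the network on $C$ is therefore a tensor product of marginals of the sources in $\delta(C)$, each on a nonempty proper subset of its users. If $Q$ is the projector onto its support, then $Q$ has finite rank and
\begin{equation}
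\rho_C\geq2^{-w(\delta(C))}Q .
\label{eq:flat}
\end{equation}

On the systems of $C$, define the unital completely positive map
\[
\Theta(X):=QXQ+\tr(\rho_CX)(I-Q),
\]
and extend it by the identity map elsewhere. It preserves $\ev{\cdot}$ because $\rho=Q\rho Q$. Every member of $\cL$ contains $C$ or is disjoint from it, and $\ell(C)\leq1$ by (N1). So Lemma~\ref{lem:pass} applies with $S=C$. Replacing $A$ by $\Theta A$ thus does not decrease the left side of \eqref{eq:greedy} and does not change the right side. By \eqref{eq:flat},
\[
QA_CQ\leq\tr(QA_CQ)\,Q\leq2^{w(\delta(C))}\ev{A_C}\,Q .
\]
After the replacement we therefore have
\[
A_C\leq cI,\qquad c:=2^{w(\delta(C))}\ev{A_C}.
\]

Now lower $t_C$ continuously, and stop as soon as it is $0$ or some edge has load $1$. Let $\gamma$ be the drop in $\eta_C$ and $G'$ the new nested mean. Loads of edges in $\delta(C)$ drop by $\gamma$, the other edge loads are unchanged, and all remain at least $1$. The new parameters fall under Case 1 or Case 2, which are already proved for this value of $|E|+|\cL|$. With $\eta$ and $\ell$ still denoting the old weights and loads, (N4) gives
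\[
\ev{G}\leq c^\gamma\ev{G'}
\leq c^\gamma\,2^{\sum_ew_e(\ell(e)-1)-\gamma w(\delta(C))}\,\ev{A_C}^{-\gamma}\prod_{C'\in\cL}\ev{A_{C'}}^{\eta_{C'}} .
\]
The factors involving $\gamma$ cancel, which leaves \eqref{eq:greedy}.
\end{IEEEproof}

To deduce the theorem, let $\cL$ be the support of $\eta$ and set
\[
t_C:=\frac{\eta_C}{1-\sum_{C'\supsetneq C}\eta_{C'}} .
\]
Since $\ell(i)\leq1$ for $i\in C$, the denominator is at least $\eta_C>0$. So $t_C\in(0,1]$, and \eqref{eq:weights} holds by induction from the maximal sets downwards. For $\varepsilon>0$, put
\[
A_i:=\frac{M_i+\varepsilon I}{1+\varepsilon},\qquad A_C:=\bigotimes_{i\in C}A_i .
\]
These operators commute, and $A_i\leq I$. By (N3), $G=\bigotimes_iA_i^{\ell(i)}\geq\bigotimes_iA_i$. Apply Lemma~\ref{lem:greedy} and let $\varepsilon\to0$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:fid}}
\label{app:fid}

\emph{The linear program.} The objective of \eqref{eq:primal} is the sum of $x(E)-r(V)-g$ and $L-g$. Both are nonnegative, the first by the constraint for $C=V$. The zero vector is feasible and has value $L$. Hence an optimum exists, $0\leq\varphi\leq L$, and every optimal solution has $g\geq0$.

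With multipliers $\eta_C\geq0$ for the constraints indexed by $C$, the Lagrangian is
\[
L+(\ell(V)-2)g+\sum_i(\ell(i)-1)r_i+\sum_e(1-\ell(e))x_e .
\]
Its infimum over $g\leq L$, $r\leq b$ and $0\leq x\leq w$ is finite exactly when $\eta$ is admissible and $\ell(V)\leq2$. It then equals the objective in \eqref{eq:dual}, and strong duality gives \eqref{eq:dual}.

The optimal weights form a compact set. Among them, take one that maximizes $\sum_C\eta_C|C|^2$. Suppose two sets $C,C'$ of positive weight intersect and are not nested. Move a small equal weight from $C$ and $C'$ to $C\cap C'$ and $C\cup C'$. This preserves $\ell(V)$ and every $\ell(i)$, and does not increase any $\ell(e)$. The weights stay optimal while $\sum_C\eta_C|C|^2$ increases, a contradiction. So this optimum is laminar.

The function $C\mapsto x(\delta(C))-r(C)$ is submodular. Minimizing it over the sets that contain $i$, for each $i$, gives a polynomial-time separation oracle for \eqref{eq:primal}. As in \cite{Chan19}, the ellipsoid method \cite{Schrijver} then solves the program in polynomial time.

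We record three properties for later use. The function $\varphi$ is positively homogeneous, and by \eqref{eq:dual} it is continuous for finite arguments. It is non-increasing in $b$ and $w$. It is non-decreasing in $L$, since a feasible point for $L'>L$, scaled by $L/L'$, is feasible for $L$.

\emph{The fidelity bound.} Fix a protocol. Composing the adjoints of the instruments of user $i$ in the first $j$ rounds, and applying the result to the identity, gives a positive operator $M_i(f^j)$ on the initial systems of that user. We have $M_i(f^0)=I$ and
\begin{equation}
M_i(f^j)=M_i(f^{j-1})\quad\text{if }i\neq i_j,\qquad
\sum_{f_j}M_{i_j}(f^j)=M_{i_j}(f^{j-1}).
\label{eq:effects}
\end{equation}
Including the final channel and measurement gives positive operators $M_i(f,k)$ with $\sum_kM_i(f,k)=M_i(f)$. All these operators are at most $I$. Define
\[
P_C(f^j):=\Big\langle\bigotimes_{i\in C}M_i(f^j)\Big\rangle,\qquad
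P_C(f,k):=\Big\langle\bigotimes_{i\in C}M_i(f,k)\Big\rangle .
\]
Then $P_V(f,k)=P(f,k)$, and $\sum_kP_C(f,k)\leq P_C(f)$ for nonempty $C$.

We use H\"older's inequality in the following form. For nonnegative functions $h_s$ on a finite set $U$, and exponents $a_s\geq0$ with sum $a\leq1$,
\begin{equation}
\sum_{u\in U}\prod_sh_s(u)^{a_s}\leq|U|^{1-a}\prod_s\Big(\sum_{u\in U}h_s(u)\Big)^{a_s}.
\label{eq:holder}
\end{equation}
Let $\eta$ be a laminar optimum of \eqref{eq:dual}, and put $c:=2^{\sum_ew_e[\ell(e)-1]^+}$. Theorem~\ref{thm:ineq} gives
\[
P(f,k)\leq c\prod_CP_C(f,k)^{\eta_C}.
\]
Take square roots and sum over $k$. Since $\ell(V)\leq2$, we can apply \eqref{eq:holder} with exponents $\eta_C/2$ to get
\[
\sum_k\sqrt{P(f,k)}\leq\sqrt c\,D^{1-\ell(V)/2}\prod_CP_C(f)^{\eta_C/2}.
\]
Therefore
\begin{equation}
\FK\leq c\,D^{1-\ell(V)}\sum_f\prod_CP_C(f)^{\eta_C}.
\label{eq:sumf}
\end{equation}

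It remains to sum over the transcript, which we do by a multiplicative form of the inequality for interactive communication in \cite{CN08}. By \eqref{eq:effects}, $P_C(f^j)=P_C(f^{j-1})$ if $i_j\notin C$, and $\sum_{f_j}P_C(f^j)=P_C(f^{j-1})$ if $i_j\in C$. The sets containing $i_j$ have total weight $\ell(i_j)\leq1$, so \eqref{eq:holder} gives
\[
\sum_{f_j}\prod_CP_C(f^j)^{\eta_C}\leq|\Omega_j|^{1-\ell(i_j)}\prod_CP_C(f^{j-1})^{\eta_C}.
\]
Applying this for $j=J,\dots,1$ bounds the sum in \eqref{eq:sumf} by $2^{\sum_i(1-\ell(i))b_i}$. Together with \eqref{eq:dual} and \eqref{eq:GK}, this proves \eqref{eq:fid}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:exp}}
\label{app:exp}

We first construct the scheme for flat sources.

\begin{lemma}
\label{lem:linear}
Let $q>m$ be a prime power. Let $x_e\geq0$, $r_i$ and $g\geq0$ be integers with $x(\delta(C))-r(C)\geq g$ for all nonempty $C\subseteq V$, and let $D\geq q^g$. On flat sources of dimensions $q^{x_e}$, there is a non-interactive protocol in which user $i$ broadcasts $[r_i]^+$ symbols of $\Fq$ and
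\[
\FG\geq q^{2g-x(E)+r(V)}/D .
\]
\end{lemma}

\begin{IEEEproof}
A user with $r_i<0$ prepares a uniform superposition of $-r_i$ symbols. We regard it as a new edge incident on that user alone, and reset $r_i$ to $0$. This changes none of the numbers $x(\delta(C))-r(C)$, so we may assume $r\geq0$.

Let $U:=\Fq^{x(E)}$, and let $z_i$ denote the part of $z\in U$ on the edges of user $i$. The network is in the uniform superposition of the vectors $\bigotimes_i\ket{z_i}$, $z\in U$. Let $U_i^*$ be the space of linear forms in $z_i$. Then $\dim\sum_{i\in C}U_i^*=x(\delta(C))$.

Rado's theorem \cite{Rado42} states that one can choose linearly independent vectors, one from each member of a finite list of subspaces, if and only if every sublist spans a space of dimension at least its length. Fix a user $j$, and list $r_i$ copies of $U_i^*$ for each $i$, followed by $g$ more copies of $U_j^*$. A sublist that involves exactly the users in $C$ has length at most $r(C)+g\leq x(\delta(C))$. So there are maps
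\[
\Lambda_i:U\to\Fq^{r_i}\quad(i\in V),\qquad T_j:U\to\Fq^g,
\]
linear in $z_i$ and $z_j$ respectively, whose $r(V)+g$ rows are linearly independent.

For each $j$, this independence is witnessed by a minor, which is a nonzero polynomial of degree at most one in each coefficient of the maps. The product of the $m$ minors has degree at most $m<q$ in each variable, so it is nonzero at some point over $\Fq$. Thus the same $\Lambda_i$ can be used for all $j$. The space $N:=\bigcap_i\ker\Lambda_i$ then has dimension $h:=x(E)-r(V)$, and each $T_j$ maps $N$ onto $\Fq^g$. The same argument, applied to $\prod_j\det(T_j\Gamma)$, gives a linear map $\Gamma:\Fq^g\to N$ for which every $T_j\Gamma$ is invertible. In particular, $u\mapsto(\Gamma u)_j$ is injective for every $j$.

In the protocol, user $i$ measures and broadcasts $\Lambda_iz$. This leaves the uniform superposition over a publicly known coset of $N$. The users subtract their parts of a fixed representative of that coset and obtain
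\[
q^{-h/2}\sum_{z\in N}\bigotimes_i\ket{z_i}.
\]
Each user $j$ then applies an invertible linear map that sends $(\Gamma u)_j$ to $(u,0)$ for all $u\in\Fq^g$. The resulting state has amplitude $q^{-h/2}$ on each vector $\bigotimes_j\ket{u,0}$. Its squared overlap with $\ket{\GHZ_{q^g}}\ket{0}$ is therefore $q^{g-h}$. The users discard their second registers and embed the first in dimension $D$. This gives $\FG\geq q^{g-h}\cdot q^g/D$.
\end{IEEEproof}

To pass between flat and general Schmidt sources we use types, as in the theory of entanglement concentration \cite{BBPS96,HKMMW03}. Let $T_\nu$ be the set of length-$n$ sequences of type $\nu$. We need the standard estimates \cite{CK11}
\[
2^{nH(\nu)-O(\log n)}\leq|T_\nu|\leq2^{nH(\nu)},\qquad
2^{-n\KL(\nu\|p)-O(\log n)}\leq p^n(T_\nu)\leq2^{-n\KL(\nu\|p)},
\]
and the fact that the number of types is polynomial in $n$.

\emph{Part 1.} Write the state of $n$ copies as $\sum_\nu a_\nu\ket{\Psi_\nu}$. Here $\nu=(\nu_e)$ is a tuple of types, $a_\nu^2\leq2^{-n\sum_e\KL(\nu_e\|p_e)}$, and $\Psi_\nu$ is a network of flat sources of sizes at most $nH(\nu_e)$. Let $P_\nu(f,k)$ and $\FK^\nu$ refer to the same protocol run on $\Psi_\nu$. The number $\sqrt{P(f,k)}$ is the norm of $\bigotimes_iM_i(f,k)^{1/2}$ applied to the state, so
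\[
\sqrt{P(f,k)}\leq\sum_\nu a_\nu\sqrt{P_\nu(f,k)} .
\]
Sum over $k$ and apply Minkowski's inequality in $f$. Theorem~\ref{thm:fid} and the homogeneity of $\varphi$ then give
\[
\sqrt{\FK}\leq\sum_\nu a_\nu\sqrt{\FK^\nu}\leq\mathrm{poly}(n)\,2^{-n\theta(L/n,\,b/n)/2}.
\]
To remove the polynomial, apply this bound to $s$ independent runs of the protocol. Together they use $sn$ copies, have length $sL$ and budget $sb$, and have key fidelity $\FK^s$. Take $s$th roots and let $s\to\infty$.

\emph{Concentration.} The holders of an edge can extract a flat source of a prescribed dimension $d$ without discussion. They split each type class into blocks of size $d$ and a remainder of size less than $d$, and each holder measures which block or remainder contains its sequence. All holders get the same result. If it is a block, they relabel its elements and hold a flat source of dimension $d$. Otherwise they continue with arbitrary states. Given a type class $T$ with $|T|\geq d$, this succeeds with probability at least $\max\{\frac12,1-d/|T|\}$.

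\emph{Part 2.} Let $\nu$ and $(x,r,g)$ attain $\theta(\RK,R_V)$. If $g=0$, then $\theta\geq\RK$, and a constant output, whose fidelity is $1/D$, suffices. Suppose $g>0$. Fix a prime power $q>m$ and choose types tending to $\nu_e$, with type classes $T_e$. Put
\[
x_e':=\Big\lfloor\frac{\min\{nx_e,\log|T_e|\}}{\log q}\Big\rfloor,\qquad
r_i':=\Big\lfloor\frac{nr_i}{\log q}\Big\rfloor,\qquad
g':=\min\Big\{\Big\lfloor\frac{ng}{\log q}\Big\rfloor,\ \min_{C\neq\emptyset}\big[x'(\delta(C))-r'(C)\big]\Big\}.
\]
Since $x_e\leq H(\nu_e)$, we have $(x',r',g')\log q=n(x,r,g)+o(n)$. In particular, $g'\geq0$ for large $n$. Also $q^{g'}\leq D$ and $[r_i']^+\log q\leq nR_i$.

Concentration to dimensions $q^{x_e'}$ succeeds on all edges with probability at least $2^{-n\sum_e\KL(\nu_e\|p_e)-o(n)}$. The users run the protocol of Lemma~\ref{lem:linear} whether or not it succeeds. Given success, the fidelity is at least $2^{-n[x(E)-r(V)+\RK-2g]-o(n)}$, and failure contributes a nonnegative amount. Multiplying the two estimates proves Part 2.

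\emph{Part 3.} For flat sources, $H(\nu_e)\leq w_e$. Since $\varphi$ is non-increasing in $w$, the minimum in \eqref{eq:theta} is attained at $\nu=p$, and $\theta=\varphi$. Under the further assumption, let $q>m$ be a power of the given prime. The data of \eqref{eq:primal} are rational multiples of $\log q$, so it has an optimal solution $(x,r,g)$ of the same kind. Choose $n_0$ to clear all denominators, and let $n$ be a multiple of $n_0$. Then $n$ copies of source $e$ contain a flat source of dimension $2^{nx_e}$ as a tensor factor. Lemma~\ref{lem:linear}, applied to $n(x,r,g)/\log q$, gives $\FG\geq2^{-n\varphi(\RK,R_V,w)}$, which matches Part 1. \hfill$\blacksquare$

\section{Proof of Corollary~\ref{cor:region}}
\label{app:region}

We first note that, if $g=x(E)-r(V)$ and $B=V\setminus C$, then
\begin{equation}
x(\delta(C))-r(C)\geq g\quad\Longleftrightarrow\quad r(B)\geq x(E(B)),
\label{eq:equiv}
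\end{equation}
because $\delta(C)=E\setminus E(B)$.

For the converse, suppose $\theta(\RK,R_V)=0$. The minimum in \eqref{eq:theta} is then attained at $\nu=p$, and an optimal solution of \eqref{eq:primal} has $g=\RK=x(E)-r(V)$. By \eqref{eq:equiv}, the rates lie in the stated region. Outside the region we thus have $\theta>0$. The function $\theta$ inherits continuity and monotonicity from $\varphi$. So Part 1 of Theorem~\ref{thm:exp} shows that both fidelities decay exponentially along any sequence of protocols with such rates.

For achievability, let $x$ and $r$ be as in the statement. Taking $B=\{i\}$ in \eqref{eq:SW} shows that $r\geq0$. We may assume $\RK>0$. Fix $\varepsilon\in(0,1)$ and a prime power $q>m$, and put
\[
x_e':=\Big\lfloor\frac{n(1-\varepsilon)x_e}{\log q}\Big\rfloor,\qquad
r_i':=\Big\lceil\frac{n(1-\varepsilon)r_i}{\log q}\Big\rceil,\qquad
g':=x'(E)-r'(V).
\]
The rounding preserves $r'(B)\geq x'(E(B))$, and $g'\log q\geq n(1-\varepsilon)\RK-O(1)$. By \eqref{eq:equiv}, Lemma~\ref{lem:linear} applies for large $n$ with $D=q^{g'}$, and gives fidelity $1$ on flat sources of dimensions $q^{x_e'}$.

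For each edge, either $x_e=0$ or $(1-\varepsilon)x_e<H(p_e)$. By the law of large numbers, concentration to these dimensions succeeds with probability tending to $1$. Hence $\FG\to1$, and $\FK\to1$ by \eqref{eq:GK}. Letting $\varepsilon\to0$ slowly with $n$ shows that $(\RK,R_V)$ is achievable for both tasks. Finally, optimizing over $R_V$ subject to $R(V)\leq R$ gives \eqref{eq:CR}. \hfill$\blacksquare$

\end{document}
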